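\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newcommand{\Enum}{\textsc{Enum}}
\newcommand{\Trim}{\textsc{Trim}}

\title{Enumerating Graphlets in Constant Time per Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-graphlet of a graph is a set of $k$ vertices that induces a connected subgraph, and an edge $k$-graphlet is a connected set of $k$ edges. Conte, Grossi, Kobayashi, Kurita, Rucci, Uno and Wasa list them in $O(k^2)$ and $O(k)$ amortized time per solution, respectively, and ask whether $O(k)$ can be reached for $k$-graphlets.

We remove the dependence on $k$ from both bounds. For every graph with $n$ vertices and $m$ edges and every $k$, we list the $N$ solutions of either problem deterministically in $O(n+m+N)$ time and $O(n+m)$ space, each solution being reported by its difference from the previous one. For connected graphs we also obtain constant worst-case delay after polynomial preprocessing, in an order where consecutive solutions differ in a bounded number of elements.
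\end{abstract}

\section{Introduction}

Connected subgraphs of a prescribed size, known as graphlets, are a standard way to describe the local structure of a network~\cite{Przulj}, and listing them is a basic step in motif detection~\cite{Wernicke}. We study the following two problems on a simple undirected graph $G$ with $n$ vertices and $m$ edges. In both, $k$ is part of the input.

\begin{problem}[$k$-Graphlet Enumeration]\label{p:vertex}
Output, once each, the sets of $k$ vertices of $G$ that induce a connected subgraph.
\end{problem}

\begin{problem}[Edge $k$-Graphlet Enumeration]\label{p:edge}
Output, once each, the sets of $k$ edges of $G$ that form a connected subgraph.
\end{problem}

The number $N$ of solutions may be exponential, so algorithms are compared by their cost per solution. This is measured either on average (the \emph{amortized time}) or as the longest wait between two outputs (the \emph{delay}). Conte et al.~\cite{Conte} obtained the first bounds that depend only on $k$: amortized time $O(k^2)$ for Problem~\ref{p:vertex} and $O(k)$ for Problem~\ref{p:edge}. They left open whether $O(k)$ is possible for Problem~\ref{p:vertex}.

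Our main result is that both problems can be solved in $O(n+m+N)$ time and $O(n+m)$ space, with constants that do not depend on $k$ (Theorems~\ref{t:main} and~\ref{t:edge}). The amortized time is thus $O(1)$, which is optimal. As usual for bounds below the size of a solution, the algorithm updates one stored solution in place, and all updates count toward its running time. Printing every solution in full gives $O(n+m+kN)$ time, which answers the question of~\cite{Conte}. We then show that, on connected graphs, the delay can be made $O(1)$ as well, using polynomial preprocessing and space (Theorem~\ref{t:delay}).

On the technical side, we grow one solution vertex by vertex and recurse on the solutions that first deviate from it at each step. The cost of preparing a subproblem is dominated by finding the vertices that lie in all of its solutions. Along a path of degree-two vertices, this work can be passed from one subproblem to the next. Elsewhere we redo it, and we show that the subproblems are then rich enough to pay: many vertices of degree other than two force a spanning tree with many leaves, and each leaf is a vertex that a solution can do without.

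\subsection{Related Work}

Let $\Delta$ be the maximum degree of $G$. For Problem~\ref{p:vertex}, Elbassioni~\cite{Elbassioni} gave a polynomial delay algorithm, and Komusiewicz and Sommer~\cite{KS} achieved delay $O(k^2\Delta)$. Wang et al.~\cite{Wang} improved this for large $k$, and Xiao et al.~\cite{Xiao} gave an algorithm with delay $O(k\Delta)$. The closest work is~\cite{Conte}, whose amortized bound for Problem~\ref{p:vertex} is more precisely $O(k\min\{k,\Delta\})$, and which also derives $O(k^2)$ delay. We take from it the notion of a mandatory vertex and the idea of trimming an instance before recursing.

Constant time per solution was known in two related settings. Uno~\cite{Uno15} lists the connected induced subgraphs of all sizes in constant amortized time, and Wasa et al.~\cite{Wasa} list those of a given size with constant delay when $G$ is a tree. Recently Brenner and Fink~\cite{BF} listed all ideals of a poset with constant delay, after polynomial preprocessing. They too partition along a chain and obtain each subproblem from the previous one, but their solutions have no prescribed size.

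Our partition scheme is that of Lawler~\cite{Lawler}. We also use the leaf bound of Bankevich and Karpov~\cite{BK} and sparse connectivity certificates~\cite{NI,CKT}. For the delay bound we use $st$-numberings~\cite{ET}, arranged as in the low-high orders of Georgiadis and Tarjan~\cite{GT}, the alternating traversal of Sekanina~\cite{Sekanina}, and the output queue of Uno~\cite{Uno03}.

\section{Preliminaries}

\subsection{Notation}

Let $H$ be a graph with a \emph{root} $r$. Vertices that cannot be reached from $r$ are ignored. A set $A$ of non-root vertices is \emph{rooted} if $H[A\cup\{r\}]$ is connected. A \emph{search order} is a sequence of distinct vertices all of whose prefixes are rooted. For a tree $T$ with root $r$, we write $T_w$ for the vertex set of the subtree at $w$.

For $w\ne r$, let $D(w)$ consist of $w$ and the vertices that are separated from $r$ in $H-w$. These sets are the subtrees of the \emph{dominator tree}. In this tree, the children of $p$ are the other vertices of the blocks of $H$ whose vertex closest to $r$ is $p$. Hence it can be computed in linear time~\cite{Tarjan}, and every edge of $H$ joins a parent to a child or joins two siblings.

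A \emph{thread} is a component of the subgraph induced by the non-root vertices of degree two. Every thread is a path.

\subsection{Basic techniques for efficient enumeration}

We work on a word RAM. The algorithm keeps a \emph{current set}, reports every insertion into it and every deletion from it, and signals when it is a new solution.

The graph $H-r$ is stored in doubly linked adjacency lists, and the neighbors of $r$ in a separate list with membership flags. Deleting a vertex $v$, contracting a neighbor $v$ of $r$ into $r$, and undoing either operation take $O(1+\deg v)$ time. Contraction never creates parallel edges. Every recursive call undoes its changes before it returns.

We need two facts about graphs.

\begin{lemma}[{\cite[Theorem 1]{BK}}]\label{l:leaves}
A connected graph with at least two vertices, $q$ of which have degree different from two, has a spanning tree with at least $(q-2)/4+2>q/4$ leaves.
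\end{lemma}

The second is a weak form of the certificates of~\cite{NI,CKT}, and we include its short proof.

\begin{lemma}\label{l:sparse}
In linear time and $O(|V(H)|)$ extra space one can find a spanning subgraph $H^\circ$ of $H$ that is a union of $11$ forests and such that, whenever $|Z|\le5$ and $H-Z$ is connected, $H^\circ-Z$ is connected.
\end{lemma}
\begin{proof}
In each of $11$ rounds, take a breadth-first search (BFS) forest of the edges not yet taken. Suppose that $V(H)\setminus Z$ splits into two parts that are joined by an edge of $H$ but by no edge of $H^\circ$. In each round, some BFS tree contains both ends of that edge. Let $A$ be a part that does not contain the root of this tree, and let $z$ be the first scanned vertex of the tree with an untaken edge to $A$. When its scan begins no vertex of $A$ in this tree has been discovered, so the round takes all remaining edges from $z$ to $A$. In particular $z\in Z$. This can happen only once for each of the at most $10$ pairs $(z,A)$, a contradiction.
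\end{proof}

\section{Enumeration of $k$-graphlets}

We first list the $k$-graphlets that contain a given vertex. Section~\ref{s:all} explains how to choose these vertices.

\subsection{Graphlets with a specific vertex}

An \emph{instance} is a triple $X=(H,r,j)$, where $j\ge0$ is the \emph{budget}. Its \emph{solutions} are the rooted sets of size $j$, and $N(X)$ is their number. The \emph{slack} $s$ is the number of non-root vertices minus $j$. We assume $s\ge0$, so every rooted set of size at most $j$ extends to a solution. The \emph{frontier} is the set of neighbors of $r$, and $d$ is its size.

A vertex $w\neq r$ is \emph{mandatory} if $|D(w)|>s$, \emph{tight} if $|D(w)|=s$, and \emph{free} if $|D(w)|<s$. The mandatory vertices are exactly those that belong to every solution. So all solutions have the same number of non-mandatory vertices, which we denote by $\kappa=\kappa(X)$. In total, $H$ has $\kappa+s$ non-mandatory vertices other than $r$.

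For a frontier vertex $v$, the instance $X+v$ is obtained by contracting $v$ into $r$ and decreasing the budget, and $X-v$ by deleting $v$. They represent the solutions with and without $v$. Passing to $X+v$ changes neither the slack nor the sets $D(w)$ for $w\ne v$. The slack of $X-v$ is $s-|D(v)|$.

Let $\mu(X)$ be the largest number of edges of $H[S]$ over all solutions $S$. A search from $r$ that stops after visiting $j+O(1)$ vertices takes $O(j+\mu(X))$ time. Here and below, such bounds include an additive constant.

\begin{lemma}\label{l:count}
Let $X$ have slack $s\ge1$.
\begin{enumerate}
\item[(a)] $\kappa\ge\min\{d-1,j\}$.
\item[(b)] If $s\ge2$, then at most $\kappa/2+1$ vertices are tight.
\item[(c)] If no mandatory vertex has degree two, then $j\le5\kappa+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Join $t=\min\{d,j+1\}$ frontier vertices to $r$ and extend this star to a tree with $j+1$ non-root vertices. It has at least $t$ non-root leaves, and removing any of them gives a solution. So they are non-mandatory, and some solution contains $t-1$ of them.

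(b) The sets $D(w)$ of the tight vertices are disjoint, have size $s$, and contain no mandatory vertex. Hence there are at most $(\kappa+s)/s$ of them.

(c) Assume that the set $M$ of mandatory vertices is not empty. Then $M\cup\{r\}$ is a subtree of the dominator tree. Let $\alpha$ be the number of its childless vertices, and let $\beta$ be the number of its other vertices that have a non-mandatory child in the dominator tree. Each of the former has at least $s$ proper descendants, all non-mandatory. Thus $\kappa+s\ge\alpha s+\beta$, and so $\alpha-1+\beta\le\kappa$.

Call a vertex of $M\cup\{r\}$ \emph{plain} if it has exactly one child in the dominator tree and this child is mandatory. At most $\alpha-1$ vertices have two or more mandatory children, so at most $2\alpha-1+\beta\le2\kappa+1$ vertices of $M\cup\{r\}$ are not plain. The child of a plain vertex is not plain, since otherwise it would have degree two. Therefore $|M|+1\le2(2\kappa+1)$, and $j=|M|+\kappa\le5\kappa+1$.
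\end{proof}

The next two lemmas control the cost of scanning dense subgraphs.

\begin{lemma}\label{l:dense}
There is a constant $C$ with the following property. If $t\in\{2,6\}$, $s\ge t$ and $\mu(X)>Cj$, then $N(X+v)=\Omega(\mu(X)^{t/2})$ for every frontier vertex $v$. In particular, $\mu(X)=O(j+N(X))$ whenever $s\ge2$.
\end{lemma}
\begin{proof}
Let $S$ attain $\mu=\mu(X)$, and let $q$ vertices have degree at least three in $H[S\cup\{r\}]$. Then $\mu\le2j+q^2/2$, so $q\ge\sqrt\mu$ if $C\ge4$. By Lemma~\ref{l:leaves}, $H[S\cup\{r\}]$ has a spanning tree with $\ell\ge\sqrt\mu/4$ leaves. Attach $t$ further vertices to it one at a time, starting with $v$ if $v\notin S$. This does not decrease the number of leaves. Removing any $t$ leaves other than $r$ and $v$ now gives a solution containing $v$. There are at least $\binom{\ell-2}{t}$ choices, which is $\Omega(\mu^{t/2})$ for large $C$.
\end{proof}

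\begin{lemma}\label{l:range}
Let $T$ be a tree in $H$ with root $r$, with $O(j)$ vertices and depth at most $0.9j$. For every set $U$ of $O(j)$ vertices, $O(j+\mu(X))$ edges have one end in $T$ and the other in $U$.
\end{lemma}
\begin{proof}
We may assume $j\ge20$ and ignore the edges at $r$. Cut the preorder of $T$ into $O(1)$ intervals, and $U$ into $O(1)$ groups, each of size at most $j/20$. Take an interval, the ancestors of its first vertex other than $r$, and the vertices of one group that have a neighbor in the interval. This is a rooted set of size at most $j$. Hence at most $\mu(X)$ edges join the interval to the group.
\end{proof}

\subsection{Trimming mandatory vertices}

A vertex $w$ is \emph{bypassable} if it is mandatory, has degree two, and $|D(w)|\ge2$. The last condition is automatic when $s\ge1$. One neighbor $q$ of $w$ lies in $D(w)$, and the other neighbor $p$ does not. To \emph{bypass} $w$, we delete it, add the edge $pq$, decrease the budget, and put $w$ in the current set. This takes constant time.

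\begin{lemma}\label{l:bypass}
When $w$ is bypassed, $S\mapsto S\setminus\{w\}$ is a bijection between the old and the new solutions.
\end{lemma}
\begin{proof}
Clearly $S\setminus\{w\}$ is a new solution. Conversely, let $S'$ be a new solution. If $p\ne r$ and $p\notin S'$, then $S'$ avoids $D(w)$, so $r$ reaches the $j$ vertices of $S'\cup\{p\}$ in $H-w$. This is impossible because $w$ is mandatory. Hence $p\in S'\cup\{r\}$, and $S'\cup\{w\}$ is an old solution.
\end{proof}

A bypass preserves $s$, $\kappa$, the degrees of the other vertices, and which of them are mandatory or bypassable. It decreases $\mu$ by zero or one. Deleting $w$ from a search order gives a search order of the new instance.

We call an instance \emph{trimmed} if it has no bypassable vertex, and write $\Trim$ for the operation that bypasses all of them. By Lemma~\ref{l:count}(c), a trimmed instance with positive slack has $j\le5\kappa+1$. The graph $H$ may be much larger than $j$, so we have to trim it by looking only near the root. A \emph{kernel} is a connected subgraph $K$ of $H$ containing $r$, with $O(j)$ vertices, such that $(K,r,j)$ has a solution and has the same mandatory vertices as $X$.

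\begin{lemma}\label{l:trim}
$\Trim(X)$ can be performed in $O(j+\mu(X))$ time and $O(j)$ extra space. A kernel of a trimmed instance can be found within the same bounds.
\end{lemma}
\begin{proof}
\emph{Reducing the depth.} Run a BFS until $j$ non-root vertices are found, and let $L_0=\{r\},L_1,\dots,L_h$ be its layers. Only $L_h$ can be incomplete. If $1\le i\le h-2$ and $L_{i-1},L_i,L_{i+1}$ are singletons, then the vertex of $L_i$ is bypassable. Bypass all these vertices, and let $j$ and $h$ denote the new values. No three consecutive layers before the last are now singletons, so $j\ge h+\lfloor h/3\rfloor$ and $h\le(3j+2)/4$.

Put $b=\lceil j/10\rceil+6$, and run a BFS until $j+b$ non-root vertices are found. Its tree $T$ has depth at most $h+b$, which is at most $0.9j$ for $j\ge150$. For smaller $j$, all the searches in this proof take constant time. So Lemma~\ref{l:range} bounds the time by $O(j+\mu(X))$. If the search runs out of vertices, then $H$ itself is a kernel. Otherwise we start from $K=T$ and enlarge it. A vertex that is mandatory in $H$ is mandatory in $K$, so we only have to ensure the converse.

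\emph{Building the kernel.} Call a non-root vertex $w$ of $T$ \emph{heavy} if $|T_w|>b$. Every other non-root vertex is avoided by a solution inside $T$. A heavy vertex $w$ is \emph{regular} if it has a heavy child $w'$ with $|T_w\setminus T_{w'}|\le b$. In that case $w'$ is its only heavy child.

Since $j+b\le11b$, at most ten heavy vertices have no heavy child, and fewer have two or more. At most ten have a single heavy child $w'$ and $|T_w\setminus T_{w'}|>b$, because these sets are disjoint. Thus $O(1)$ heavy vertices are not regular. For each such $w$, search $H-w$ from $r$ until $j$ vertices are found or none is left, and add the search tree to $K$. If $w$ is non-mandatory in $H$, it is now non-mandatory in $K$.

The regular vertices form $O(1)$ downward paths. Let $w_1,\dots,w_t$ be one of them, and let $w_{t+1}$ be the heavy child of $w_t$. Run a single search from $r$ in stages $i=1,\dots,t$. In stage $i$ it visits everything that it can reach without entering $\{w_i\}\cup T_{w_{i+1}}$, and it stops for good as soon as $j$ non-root vertices have been visited. The forbidden sets decrease with $i$, so a forbidden vertex that is seen is simply marked and visited once it becomes allowed. For every vertex seen, add to $K$ the first edge along which it was seen. Each scanned edge joins two visited vertices, or a visited vertex and a vertex of $T$. By Lemma~\ref{l:range} the search takes $O(j+\mu(X))$ time.

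Suppose that $w_i$ is non-mandatory in $H$. If the search stops by the end of stage $i$, then the visited vertices form a solution in $K$ without $w_i$. Otherwise stage $i$ ends with fewer than $j$ visited vertices. As $r$ reaches at least $j$ vertices in $H-w_i$, the search has then seen a vertex of $T_{w_{i+1}}$. So in $K-w_i$ the root reaches all of $T$ except possibly $T_{w_i}\setminus T_{w_{i+1}}$, and this is at least $j$ vertices. In both cases $w_i$ is non-mandatory in $K$.

Hence $K$ is a kernel, with $O(j)$ edges unless $K=H$. Its dominator tree gives the mandatory vertices, and we bypass those that are bypassable in $H$.
\end{proof}

\subsection{Partition strategy}

Let $X$ be trimmed, with $j\ge2$ and $s\ge2$, and let $u_1,\dots,u_j$ be a search order of a solution. We call the indices \emph{steps} and write
\[
P_i=\{u_1,\dots,u_{i-1}\},\qquad X_i=X+u_1+\dots+u_{i-1},\qquad Y_i=X_i-u_i .
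\]
Both $X_i$ and $Y_i$ have budget $j_i=j-i+1$. Let $F_i$ be the frontier of $X_i$, and let $d_i=|F_i|$. The solutions of $X$ are partitioned among $X_j$ and the instances $Y_i$ with $i<j$. Moreover, $Y_i$ has a solution exactly when $u_i$ is non-mandatory. We put $\lambda_i=\kappa(Y_i)$ in that case, and $\lambda_i=0$ otherwise. The same partition, applied to any instance, shows that $N(X)\ge\kappa(X)$.

A \emph{run} is a sequence $u_a,u_{a+1},\dots,u_b$ that is a subpath of a thread. The order is \emph{admissible} if its vertices on each thread form at most two runs. For example, the preorder of any tree with root $r$ and $j$ other vertices is admissible. Step $i$ is \emph{smooth} if $u_{i-2},\dots,u_{i+2}$ is a run, and \emph{rough} otherwise. In an admissible order, each thread contains at most eight rough steps.

\begin{lemma}\label{l:smooth}
Let step $i$ be smooth. Then $Y_i$ and $Y_{i+1}$ have slack at least $\min\{2,s-1\}$. The instance $Y_i$ is obtained from $Y_{i+1}$ by attaching $u_{i+1}$ to $u_{i+2}$ as a pendant vertex and increasing the budget by one. Every sequence of bypasses that is valid for $Y_{i+1}$ is valid for $Y_i$.
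\end{lemma}
\begin{proof}
As $X$ is trimmed, no vertex of the thread is mandatory. If the thread lies on a cycle, both slacks equal $s-1$. Otherwise its edges are bridges, and
\[
s\ge|D(u_{i-2})|=|D(u_i)|+2=|D(u_{i+1})|+3,
\]
so both slacks are at least two. The description of $Y_i$ holds because the only neighbor of $u_i$ outside $P_i$ is $u_{i+1}$, whose other neighbor is $u_{i+2}$.

The vertex $u_{i+2}$ is unreachable or has degree one in $Y_{i+1}$, so it is not bypassable there. Let $w$ be bypassable in $Y_{i+1}$. The new pendant vertex leaves the degree of $w$ unchanged and does not shrink $D(w)$. It increases the number of vertices reachable without $w$ by at most one, while the budget increases by one. So $w$ is bypassable in $Y_i$. Bypasses do not affect which other vertices are bypassable.
\end{proof}

Algorithm~\ref{a:enum} processes the steps backwards. At a smooth step it keeps all bypasses made for the previous subproblem. Instances with small slack are first moved to a sparse copy of the graph. The call on this copy and all its descendants are called \emph{sparse}.

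\begin{algorithm}[t]
\DontPrintSemicolon
\caption{$\Enum(X)$ lists the solutions of a trimmed instance $X=(H,r,j)$.}\label{a:enum}
\If(\tcp*[f]{base call}){$j\le1$ or $s\le1$}{output all solutions directly and \Return\;}
\If(\tcp*[f]{sparsifying call}){$s\le5$ and this call is not sparse}{
build $H^\circ$ by Lemma~\ref{l:sparse}, call $\Enum(\Trim(H^\circ,r,j))$, and \Return\;}
compute an admissible order $u_1,\dots,u_j$ and its mandatory vertices\tcp*{branching call}
contract $u_1,\dots,u_{j-1}$ into $r$ and output the solutions of $X_j$\;
\For{$i=j-1,\dots,1$}{
\eIf{step $i$ is smooth}{restore $u_{i+1}$ as a pendant vertex and increase the budget\;}
{undo the bypasses made in this loop and build $Y_i$\;}
\If{$u_i$ is not mandatory}{apply $\Trim$ to the current instance and call $\Enum$ on it\;}
}
restore $X$\;
\end{algorithm}

A vertex belongs to the current set while it is contracted or bypassed. The value $\min\{s,6\}$ is found by a search that stops after $j+6$ vertices. In a base call with $j=1$, the solutions are the frontier vertices. If $s\le1$, we insert all vertices into the current set, and for $s=1$ we remove each non-root vertex that is not a cut vertex in turn. A base call thus takes $O(j+\mu(X)+N(X))$ time.

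\begin{theorem}\label{t:correct}
Algorithm~\ref{a:enum} outputs each solution of $X$ exactly once and uses $O(|V(H)|+|E(H)|)$ space.
\end{theorem}
\begin{proof}
A solution is the complement of $s$ non-root vertices whose removal leaves a connected graph. So for $s\le5$ the copy $H^\circ$ has the same solutions. Correctness now follows by induction from the partition and Lemmas~\ref{l:bypass} and~\ref{l:smooth}. Restoring $u_{i+1}$ only inserts an edge at $u_{i+2}$, and this commutes with undoing the earlier bypasses.

At step $i$ a call needs to remember only $u_1,\dots,u_{i+2}$, the vertices it has bypassed or added to the frontier, and the edges it has removed. Along a path of the recursion tree each vertex is removed at most once and enters the frontier at most once. At most one sparse copy exists at a time, and the space used by the searches is shared.
\end{proof}

\subsection{Time complexity analysis}

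For a branching call on $X$, define
\[
\Lambda(X)=j+\sum_{i=1}^{j}\lambda_i .
\]
We will see that these quantities add up to $O(N)$ over the whole recursion. Smooth steps are cheap, since the budget handed to $\Trim$ at such a step is at most $5\lambda_{i+1}+2$ by Lemmas~\ref{l:count}(c) and~\ref{l:smooth}. At a rough step the budget is $j_i$. The following lemma is the heart of the analysis.

\begin{lemma}\label{l:rough}
In a branching call with any admissible order, $\sum_{i\text{ rough}}j_i=O(\Lambda(X)+\mu(X))$.
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda(X)$. Let $c_i$ be the number of neighbors of $u_i$ in $\{r,u_1,\dots,u_j\}$, so that $\sum_ic_i\le j+2\mu(X)$.

\emph{Wide steps.} Call step $i$ \emph{wide} if $d_i\ge j_i+2$, and \emph{narrow} otherwise. Since $d_{i+1}\ge d_i-1$, the narrow steps are $1,\dots,z$ for some $z$. For a wide step, Lemma~\ref{l:count}(a) applied to $Y_i$ gives $\lambda_i=j_i$. Hence
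\begin{equation}\label{e:wide}
\sum_{i>z}j_i=1+2+\dots+(j-z)\le\Lambda .
\end{equation}
It remains to treat the narrow rough steps, and we may assume $z\ge1$.

\emph{Reduction to free steps.} Put $\kappa_i=\kappa(X_i)$. We claim that $j_i\le6\kappa_i+2$. If $d_i>j_i$, then $\kappa_i=j_i$ by Lemma~\ref{l:count}(a). Otherwise the same lemma gives $d_i\le\kappa_i+1$. Contraction into $r$ changes degrees only in the frontier, so all bypassable vertices of $X_i$ lie in $F_i$. Bypassing them and applying Lemma~\ref{l:count}(c) gives $j_i\le d_i+5\kappa_i+1$, which proves the claim.

Call step $w$ free if $u_w$ is free, and let $f_i$ be the number of free steps $w\ge i$. Lemma~\ref{l:count}(b) gives $\kappa_i\le f_i+\kappa_i/2+1$, so $j_i\le12f_i+14$. Let $\rho_w$ be the number of narrow rough steps $i\le w$. After exchanging the order of summation, it suffices to prove
\begin{equation}\label{e:goal}
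\sum_{w\text{ free}}\rho_w=O(\Lambda+\mu(X)).
\end{equation}

\emph{Rough steps give leaves.} Fix a free step $w$ and put $h=\min\{w,z\}$. Let $B_w$ be the graph on $(\{r\}\cup P_w\cup F_h)\setminus\{u_w\}$ whose edges are the edges of $H$ on this set with an end in $P_w\cup\{r\}$. It is connected, and it contains all edges of $H$ at $P_h$ except those to $u_w$. At most $o_w=1+(w-h)+d_h$ of its vertices lie outside $P_h$.

For a narrow free step, $Y_w$ has positive slack, so Lemma~\ref{l:count}(a) gives $o_w\le\lambda_w+3$. For a wide step, $o_w\le2(j-z)+3$. With~\eqref{e:wide} this yields $\sum_{w\text{ free}}o_w=O(\Lambda)$.

Take a spanning tree of $B_w$ with the largest number $\ell$ of leaves, and let $L_w$ be the set of its leaves in $P_h$. Then $\ell\le|L_w|+o_w$. Let $Z$ consist of the vertices of $B_w$ that are outside $P_h$, or adjacent to $u_w$, or of degree different from two in $H$. Lemma~\ref{l:leaves} gives $|Z|\le o_w+c_w+4\ell$.

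Each component of $B_w-Z$ is a subpath of a thread. Fewer than $|Z|$ of these paths have all their incident edges in the spanning tree, since such paths form a forest on $Z$. Each of the others contains a leaf. Thus $P_h$ meets at most $2|Z|+\ell$ threads. Each thread has at most eight rough steps, and the remaining vertices of $P_h$ lie in $Z$. Therefore
\[
\rho_w=O(|L_w|+o_w+c_w).
\]

\emph{Leaves give non-mandatory vertices.} Fix $i$, and let $R_i$ be the set of free steps $w$ with $u_i\in L_w$. For $w\in R_i$, the graph $B_w-u_i$ is connected and contains all neighbors of $u_i$ except possibly $u_w$. So deleting $u_i$ from $H-u_w$ separates no other vertex from $r$. As $u_w$ is free, $r$ reaches at least $j$ vertices in $H-u_i-u_w$, and these include $P_i$. Hence $u_i$ is non-mandatory in $X$, and $u_w$ is non-mandatory in $Y_i$.

We show that a single solution of $Y_i$ contains almost all these vertices $u_w$. Let $w$ be the largest element of $R_i$ with $w\le j-c_i$, if there is one. The graph $H[P_w\cup\{r\}]-u_i$ has at most $c_i$ components. The vertices of $B_w$ outside $P_w\cup\{r\}$ are pairwise non-adjacent in $B_w$, so at most $c_i-1$ of them suffice to join these components. This gives a rooted set of size at most $j$ that contains $P_w\setminus\{u_i\}$ and avoids $u_i$. Extend it to a solution of $X$ that avoids $u_i$. The corresponding solution of $Y_i$ contains $u_{w'}$ for all $w'\in R_i$ with $w'<w$.

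In either case $|R_i|\le\lambda_i+c_i+1$. Hence $\sum_w|L_w|=\sum_i|R_i|=O(\Lambda+\mu(X))$, and~\eqref{e:goal} follows.
\end{proof}

We next pay for large frontiers and dense subgraphs. For a branching call on $X$ and a step $i<j$, let $g(X,i)$ be the sum of the following two terms:
\begin{itemize}
\item $d_{i+1}$ if $d_{i+1}>2j_{i+1}$, and zero otherwise;
\item $\mu(X_i)$ if $s\ge6$ and $\mu(X_i)>Cj_i$, and zero otherwise.
\end{itemize}

\begin{lemma}\label{l:charge}
If a run of Algorithm~\ref{a:enum} has $N$ solutions, then the sum of all $g(X,i)$ is $O(N)$.
\end{lemma}
\begin{proof}
We have $N(X_{i+1})=\Omega(g(X,i)\,j_i^2)$. For the first term, put $t=j_{i+1}\ge1$ and use $N(X_{i+1})\ge\binom{d_{i+1}}{t}\ge d_{i+1}2^{t-1}/t$. For the second, Lemma~\ref{l:dense} gives $N(X_{i+1})=\Omega(\mu(X_i)^3)$. So $g(X,i)$ is paid by charging $O(1/j_i^2)$ to each solution of $X_{i+1}$.

A solution charged in this way is output by $X_j$ or inside some $Y_{i'}$ with $i'>i$, where all budgets are smaller than $j_i$. Hence the values $j_i$ at which one solution is charged are distinct. Its total charge is $O(\sum_{t\ge1}t^{-2})=O(1)$.
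\end{proof}

\begin{theorem}\label{t:rooted}
For every instance $X$ that has a solution, $\Trim$ followed by $\Enum$ takes $O(N(X)+j+\mu(X))$ time. This holds for any choice of admissible orders.
\end{theorem}
\begin{proof}
Put $N=N(X)$. Each base or branching call outputs a solution itself, and different sparsifying calls have disjoint sets of solutions. So there are at most $2N$ calls. A branching call on $Y$ has at least $\kappa(Y)-1$ children. For the base calls and the sparsifying calls we use $\kappa(Y)\le N(Y)$. It follows that $\kappa(Y)+1$, summed over all calls, is $O(N)$. For a branching call,
\[
\Lambda(Y)\le5\kappa(Y)+2+\sum_{Y'\text{ child of }Y}\kappa(Y'),
\]
so the values $\Lambda(Y)$ also add up to $O(N)$.

Consider the work of a branching call on $Y$. Finding the order and its mandatory vertices takes $O(j+\mu(Y))$ time. Contracting and restoring $u_i$ takes constant time at a smooth step. At a rough step it takes $O(1+d_{i+1})=O(j_i+g(Y,i))$ time, since all neighbors of $u_i$ in $X_i$ other than $r$ lie in $F_{i+1}$.

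Let $b_i$ be the budget handed to $\Trim$ at step $i$, and let $Y'$ be the result. Each bypass lowers $\mu$ by at most one, so trimming and its later undoing take $O(b_i+\mu(Y'))$ time. Recall that $b_i=j_i$ at a rough step and $b_i\le5\lambda_{i+1}+2$ at a smooth one. The budget of $Y'$ is at most $b_i$. Apart from its descendants, a base or sparsifying call on $Y'$ takes $O(b_i+\mu(Y')+N(Y'))$ time.

By Lemmas~\ref{l:rough} and~\ref{l:charge}, the total time is therefore $O(N+j+\mu(X)+\sum_Y\mu(Y))$, where the sum is over all calls. To bound this sum, let $Y$ be a call with budget $j_Y\ge2$, as otherwise $\mu(Y)=0$.
\begin{itemize}
\item If $Y$ is sparse, then $\mu(Y)\le11j_Y$. Indeed, the graph without its root remains a union of $11$ forests, because a bypass adds only a bridge or an edge at the root.
\item If $Y$ has slack at least six, then $\mu(Y)\le Cj_Y+g(Y,1)$.
\item If $Y$ is sparsifying, then $\mu(Y)=O(j_Y+N(Y))$ by Lemma~\ref{l:dense}.
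\item Otherwise $Y$ is not sparse and has slack at most one. Unless it is the first call, its parent has slack at least six. By Lemma~\ref{l:smooth} it arises at a rough step $i$ of the parent, so $\mu(Y)$ is at most $Cj_i$ plus the value of $g$ at that step.
\end{itemize}
Calls with positive slack have $j_Y\le5\kappa(Y)+1$. So the first three cases add up to $O(N)$, apart from the sparse calls of slack zero. The first two cases include all branching calls. Hence, by Lemma~\ref{l:rough}, the budgets $b_i$ and the values $j_i$ at rough steps add up to $O(N)$ over the whole recursion. This covers the sparse calls of slack zero and the last case.
\end{proof}

\subsection{Generating all $k$-graphlets}\label{s:all}

It remains to pick roots, list the graphlets through each root, and delete it. Each root costs $\Omega(k)$ time, so the roots have to lie in many graphlets. Algorithm~\ref{a:all} takes the center of a small tree. Recall that a \emph{centroid} of a tree is a vertex whose removal leaves components with at most half of the vertices each. We assume $k\ge2$.

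\begin{algorithm}[t]
\DontPrintSemicolon
\caption{List all $k$-graphlets of $G$.}\label{a:all}
$c\gets\lceil3k/2\rceil+1$\;
\While{$G$ is not empty}{
run a BFS from any vertex, stopping at $c$ vertices; let $T$ be its tree and $W=V(T)$\;
\uIf{$|W|<k$}{delete $W$\;}
\uElseIf{$|W|<c$ and, for some $r\in W$, all components of $G[W]-r$ have fewer than $k$ vertices}{
list the solutions of $(G,r,k-1)$ together with $r$, and delete $W$\;}
\Else{let $r$ be a centroid of $T$\;
list the solutions of $(G,r,k-1)$ together with $r$, and delete $r$\;}
}
\end{algorithm}

\begin{theorem}\label{t:main}
For every graph $G$ and every $k$, the $N$ $k$-graphlets of $G$ can be listed in $O(n+m+N)$ time and $O(n+m)$ space.
\end{theorem}
\begin{proof}
Vertices are deleted only after all remaining graphlets through them have been listed, so Algorithm~\ref{a:all} is correct. The space bound follows from Theorem~\ref{t:correct}.

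If $|W|<c$, then $W$ is a component of $G$, and the test in the second case takes time linear in its size by the dominator tree. In the first two cases, the time is linear in the size of the deleted component plus the number of outputs.

Consider the third case, and let $X=(G,r,k-1)$. We claim that $\kappa(X)\ge k/2$. Suppose first that $|W|<c$, so $|W|<2k$. For $w\ne r$, the graph $G[W]-w$ has a component with at least $k>|W|/2$ vertices. The component containing the centroid $r$ has at least $|W|/2$ vertices, so the two coincide. Thus no vertex is mandatory, and $\kappa(X)=k-1$.

Suppose now that $|W|=c$, and root $T$ at $r$. A mandatory vertex $w$ lies in $T$ and has $|T_w|>c-k$. As $c-k\ge c/3$, at most two branches at $r$ contain such vertices. Each of them has at most $c/2$ vertices, of which at least $c-k$ are non-mandatory, namely the proper descendants of a deepest vertex with $|T_w|>c-k$. So at most $2k-c\le k/2-1$ vertices are mandatory. This proves the claim, and $N(X)\ge k/2$.

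The tree $T$ has depth at most $c/2$ from $r$, which is at most $0.9(k-1)$ for $k\ge13$. By Lemma~\ref{l:range}, or trivially for smaller $k$, the graph $G[W]$ has $O(k+\mu(X))$ edges. If the slack of $X$ is at least two, Lemma~\ref{l:dense} and Theorem~\ref{t:rooted} show that the iteration takes $O(N(X)+\deg r)$ time. Otherwise $W$ is a component with $k+1$ vertices, and the iteration takes time linear in its size. What remains of $W$ afterwards falls under the first two cases, so no vertex or edge is charged twice in this way.
\end{proof}

\section{Enumeration of edge $k$-graphlets}

The edge $k$-graphlets of $G$ are the $k$-graphlets of its line graph $L(G)$. The line graph may have quadratically many edges, so we do not build it.

\begin{theorem}\label{t:edge}
For every graph $G$ and every $k$, the $N$ edge $k$-graphlets of $G$ can be listed in $O(n+m+N)$ time and $O(n+m)$ space.
\end{theorem}
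\begin{proof}
For each vertex of $G$, keep its incident edges in a doubly linked list, called its \emph{star}. Each vertex of $L(G)$ lies in two stars, and its neighbors are the other members of these stars. They can be scanned in constant time each. Deleting or restoring a vertex of $L(G)$ takes constant time and space. To bypass $w$ with neighbors $p\neq r$ and $q$, remove $w$ from its stars and move $q$ from the star it shared with $w$ to the star that $p$ shared with $w$. If $p=r$, we delete $w$ and put $q$ in the frontier.

The searches store only $O(k)$ edges, a kernel equal to $H$ is used in place, and a sparse copy is stored explicitly in $O(k)$ space. So Theorem~\ref{t:rooted} holds in this representation, with $O(n+m)$ space.

In Algorithm~\ref{a:all} we must avoid charging time to edges of $L(G)$. The BFS scans each star at most once, so it takes $O(|W|)$ time. If $W$ is a component, replace each of its stars by a cycle through its members, or by an edge if it has two members. The resulting graph has $O(|W|)$ edges, and it has the same components as $L(G)[W]$ after the removal of any one vertex. With it we perform the test of the second case, and solve instances of slack at most one, in $O(|W|)$ time.

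For an instance $X$ of slack at least two, the listing takes $O(k+N(X))$ time by Lemma~\ref{l:dense} and Theorem~\ref{t:rooted}. Its initial frontier, of size $d$, is built within the same bound, because $d>2(k-1)$ implies $N(X)\ge\binom{d}{k-1}\ge d$. As in Theorem~\ref{t:main}, each term $O(|W|)$ or $O(k)$ is paid by deleted vertices of $L(G)$ or by $N(X)\ge k/2$.
\end{proof}

\section{Obtaining Constant Delay}

Constant delay requires consecutive solutions to be close. The \emph{distance} between two sets $A,B$ of equal size is $|A\setminus B|$. Graphlets in different components are disjoint, so in this section $G$ is connected. We keep the subproblems of Algorithm~\ref{a:enum} and choose the order in which they are visited.

\subsection{Two search orders}

\begin{lemma}\label{l:orders}
Let $X$ be trimmed, with kernel $K$. In $O(j+\mu(X))$ time one can compute search orders $\pi,\pi'$ of $V(K)\setminus\{r\}$ with the following properties. The first $j$ vertices of $\pi$ form an admissible order. For each non-mandatory vertex $u$ of $K$, at least $j$ vertices precede $u$ in at least one of $\pi,\pi'$.
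\end{lemma}
\begin{proof}
Consider a $2$-connected block of $K$, let $p$ be its vertex closest to $r$, and let $y$ be a neighbor of $p$ in the block. An $st$-numbering orders the block from $p$ to $y$ so that every other vertex has an earlier and a later neighbor. It can be found in linear time~\cite{ET}. After removing $p$, both this order and its reverse are search orders of the block from $p$.

The vertices of a thread of $H$ that lies in the block appear monotonically along the thread. Move them so that they directly follow the earliest one. Each vertex still has an earlier neighbor, and is adjacent to $p$ or has a later neighbor. So both directions remain search orders. A block that is a bridge has just one vertex besides $p$.

Order the children of each vertex $p$ in the dominator tree of $K$ by concatenating the orders of its blocks. Let $\pi$ be the resulting preorder, and let $\pi'$ be the preorder with all lists of children reversed. Both are search orders. Every non-root vertex outside the subtree of $u$ precedes $u$ in at least one of them. There are at least $j$ such vertices if $u$ is non-mandatory.

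A thread inside a $2$-connected block consists of consecutive childless siblings. Any other thread meets $K$ in at most two downward paths whose vertices have at most one child. So each thread forms at most two runs in $\pi$, and hence in its prefix.
\end{proof}

\subsection{Ordering the recursive calls}

We give each call of slack at least six one of its solutions, its \emph{anchor}, as a search order $\sigma$. For the other calls the anchor is needed only in the analysis. A listing is \emph{forward} if its first solution is within distance $5$ of the anchor and its last within distance $8$. It is \emph{backward} if the two bounds are exchanged.

\begin{lemma}\label{l:tour}
Algorithm~\ref{a:enum} can be modified to produce either a forward or a backward listing in which consecutive solutions are at distance at most $22$, within the time bound of Theorem~\ref{t:rooted}.
\end{lemma}
\begin{proof}
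If $j\le1$ or $s\le5$, any two solutions are within distance $5$, and we run the algorithm unchanged. Otherwise let $u_1,\dots,u_j$ be the first $j$ vertices of $\pi$.

\emph{Anchors of the children.} For $\tau\in\{\sigma,\pi'\}$, let $\tau[i]$ be the union of $P_i$ with the shortest prefix of $\tau$ that brings the size to $j$. This is a solution of $X$. If $u_i\in\tau[i]$, then $\tau[i+1]=\tau[i]$. Otherwise $\tau[i]$ represents a solution of $Y_i$, and $\tau[i+1]$ is at distance one from it. By Lemma~\ref{l:orders}, $u_i\notin\pi'[i]$ exactly when $u_i$ is non-mandatory.

Let $i_1<i_2<\cdots$ be the steps $i<j$ with $u_i\notin\sigma[i]$. Arrange the subproblems in a list $Q_1,Q_2,\dots$ as follows:
\begin{itemize}
\item first $Y_{i_1},Y_{i_3},Y_{i_5},\dots$, where $Y_i$ has anchor $\sigma[i]$;
\item then $X_j$, with anchor $\sigma[j]$;
\item then all other children $Y_i$ by decreasing $i$, with anchors $\pi'[i]$.
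\end{itemize}
The anchor of $Q_1$ is the anchor of $X$. Consecutive anchors up to $\sigma[j]$ are within distance two. Between any two children of the first group there is a child of the last group, so consecutive anchors in the last group are also within distance two. Finally $\sigma[j]$ and $\pi'[j]$ are within distance one. Thus all consecutive anchors are within distance three.

\emph{The listing.} For a forward listing, visit $Q_1,Q_3,Q_5,\dots,Q_6,Q_4,Q_2$, listing $Q_2$ backward and all others forward. By induction, the first solution is within distance $5$ of the anchor of $X$, and the last is within $5+3$. Across two subproblems the distance is at most $8+6+8=22$. For a backward listing, reverse the visiting order and exchange the two modes. If the list consists of $Q_1$ alone, we list it in the required mode.

\emph{The running time.} First run the body of the call without outputs or recursive calls, and record all changes that it makes to the graph, the frontier, the budget and the current set. Each subproblem appears at some point of this record. The visiting order consists of at most four monotone sweeps over the record, which we replay in the required direction. This multiplies the work of the call by a constant.

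We must also write down the anchor of each trimmed child in time proportional to its budget. The lengths of the prefixes defining all sets $\tau[i]$ are computed in $O(j)$ time, after which membership in a prefix is a comparison of positions. During the recorded run, keep $\tau$ in a doubly linked list from which the bypassed vertices and $u_1,\dots,u_{i_0}$ are unlinked, where $i_0$ is the most recent rough step. These changes are undone in reverse order. The vertices restored at smooth steps since $i_0$ form a pendant path. Append them to a second list, from which bypassed vertices are also unlinked.

The anchor of the child consists of an initial segment of each list. Their concatenation is a search order, because a pendant path can be moved to the end of any search order. So the anchor is read off in the required time.
\end{proof}

\subsection{From amortized time to delay}

\begin{theorem}\label{t:delay}
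Let $G$ be connected and $k\le n$. After $O(nm+k^2n^2)$ preprocessing time, and within the same space, the $k$-graphlets of $G$ can be listed with $O(1)$ delay, consecutive ones being at distance at most $22$. For edge $k$-graphlets the same holds with preprocessing time and space $O(m^3+k^2m^2)$.
\end{theorem}
\begin{proof}
Let $v_1,\dots,v_n$ be a BFS order of $G$. The graphlets are partitioned among the instances $I_i=(G[\{v_1,\dots,v_i\}],v_i,k-1)$ for $k\le i\le n$. We choose a graphlet $E_i$ of each $I_i$ as its anchor. Put $E_k=\{v_1,\dots,v_k\}$. For $i>k$, let $p(i)$ be the maximum of $k$ and the index of the BFS parent of $v_i$. Then $E_{p(i)}$ contains that parent. Obtain $E_i$ from $E_{p(i)}\cup\{v_i\}$ by removing a leaf, other than $v_i$, of a spanning tree.

The map $p$ defines a tree on $\{k,\dots,n\}$ in which adjacent anchors are at distance one. Traverse this tree depth first, taking nodes of even depth on entry and nodes of odd depth on exit. Consecutive nodes are then at most three edges apart~\cite{Sekanina}. In this order, build and trim each instance and list it forward. Between two instances the distance is at most $8+3+5$. We keep the difference between the current set and the last solution in a linked list, so each solution yields a difference record of constant size.

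Put $B=nm+k^2n^2$. We claim that any part of this execution that produces $\nu$ solutions takes $O(\nu+B)$ time. Setting up all instances takes $O(n(m+k^2))$ time. The recursion has depth $O(n)$, so $O(n)$ calls are active at the beginning or the end of the part. Apart from its descendants, each of them takes $O(k^3+kn)$ time. All other calls are contained in complete calls, which are children of these $O(n)$ calls or first calls of an instance. There are $O(kn)$ such complete calls, and a complete call on $Y$ takes $O(N(Y)+k^2)$ time by Theorem~\ref{t:rooted} and Lemma~\ref{l:tour}. This proves the claim, say with the bound $a(\nu+B)$. The records of all active calls occupy $O(B)$ space.

We finish with an output queue~\cite{Uno03} that holds $B+2$ difference records. The preprocessing runs the algorithm until the queue is full or the algorithm ends, which takes $O(B)$ time. In each later round we output one record and then run the algorithm for $a$ steps, pausing when the queue is full. If the queue was last full $t$ rounds ago and the algorithm has not ended, it has since produced at least $t-1-B$ records. So the queue is not empty, and the delay is constant.

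For edge $k$-graphlets, apply the result to $L(G)$.
\end{proof}

\section{Conclusions and Future Work}

Both $k$-graphlets and edge $k$-graphlets can be listed in linear space and in time linear in the size of the graph plus the number of solutions, for every $k$. On connected graphs the delay can also be made constant.

Our constant-delay algorithm needs polynomial preprocessing and space, and we do not know whether linear bounds are possible there. We made no attempt to optimize the distance $22$ between consecutive solutions. Finally, our results do not cover the listing of subtrees with $k$ edges in general graphs, for which $O(k)$ amortized time is known~\cite{FGR,Conte}.

\end{document}
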